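\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\Sn}{\mathfrak S_n}
\newcommand{\Cn}{\mathcal C_g^{n}}
\newcommand{\Mg}{\mathcal M_g}
\newcommand{\Mgn}{\mathcal M_{g,n}}
\newcommand{\Mgnb}{\overline{\mathcal M}_{g,n}}
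\newcommand{\Jac}{\mathcal{J}ac_{d,g}}
\newcommand{\Jacb}{\overline{\mathcal{J}ac}_{d,g}}
\newcommand{\J}{\mathcal J_{d,g}}
\newcommand{\Jb}{\overline{\mathcal J}_{d,g}}

\begin{document}

\title{The Picard group of the compactified universal Jacobian via pointed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Melo and Viviani describing the Picard groups of the universal Jacobian stack, of its compactification over the stack of stable curves, and of their rigidifications. The Abel--Jacobi morphism identifies the first of these groups with the symmetric part of the Picard group of a fiber power of the universal curve. The boundary divisors are independent because the universal Jacobian has only constant invertible functions.
\end{abstract}

\maketitle

\section{Introduction}

Among the Picard groups of moduli stacks, whose study goes back to Mumford \cite{Mum65}, the basic examples are those of the stacks of pointed curves, found by Harer \cite{Har83} and Arbarello--Cornalba \cite{AC87}. Melo and Viviani \cite{MV14} computed the Picard groups of the universal Jacobian and of the compactification due to Caporaso \cite{Cap94, Cap08} and Melo \cite{Mel09}. The purpose of this paper is to derive their result directly from the case of pointed curves.

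We begin with the objects involved; details are in Section \ref{S:prel}. The stack $\Jac$ parametrizes smooth curves of genus $g$ with a line bundle of degree $d$. It is open and dense in the stack $\Jacb$ of quasistable curves with a properly balanced line bundle of degree $d$. Removing the scalar automorphisms of the line bundle produces the rigidifications $\J\subset\Jb$ and a $\Gm$-gerbe $\nu_d:\Jacb\to\Jb$. We regard line bundles on a rigidification as line bundles on the gerbe, through the injective map $\nu_d^*$.

The generators are of two kinds. The \emph{boundary line bundles} are those attached to the irreducible components of $\Jacb\setminus\Jac$, or of $\Jb\setminus\J$; these components are listed in Proposition \ref{P:boundary}. The \emph{tautological line bundles} are the determinants of cohomology
\[
\Lambda(r,s):=d_\pi(\omega_\pi^{r}\otimes\cL_d^{s})\qquad (r,s\in\Z),
\]
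where $\pi$ is the universal curve over $\Jacb$ or $\Jac$, and $\cL_d$ is the universal line bundle. The following statements are \cite[Thms. A and B]{MV14}.

\begin{theoremalpha}\label{T:A}
Let $g\geq 3$ and $d\in\Z$.
\begin{enumerate}[(i)]
\item The line bundles $\Lambda(1,0)$, $\Lambda(0,1)$, $\Lambda(1,1)$ form a $\Z$-basis of $\Pic(\Jac)$.
\item Together with the boundary line bundles, they form a $\Z$-basis of $\Pic(\Jacb)$.
\end{enumerate}
\end{theoremalpha}

\begin{theoremalpha}\label{T:B}
Let $g\geq 3$ and $d\in\Z$. Put $e:=\gcd(d+g-1,d-g+1)$ and
\[
\Xi:=\Lambda(0,1)^{\frac{d+g-1}{e}}\otimes\Lambda(1,1)^{-\frac{d-g+1}{e}}.
\]
\begin{enumerate}[(i)]
\item The line bundles $\Lambda(1,0)$ and $\Xi$ form a $\Z$-basis of $\Pic(\J)$.
\item Together with the boundary line bundles, they form a $\Z$-basis of $\Pic(\Jb)$.
\end{enumerate}
\end{theoremalpha}

Here is the plan of the proof. Let $\Cn$ be the $n$-th fiber power of the universal curve over $\Mg$, where $n=d+m(2g-2)$ is large, and consider the Abel--Jacobi morphism
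\[
A:\Cn\longrightarrow\Jac,\qquad (C,p_1,\dots,p_n)\longmapsto\big(C,\ \omega_C^{-m}(p_1+\dots+p_n)\big).
\]
The map $A^*$ on Picard groups is injective (Proposition \ref{P:inj}), and it takes values in the classes fixed by the symmetric group. These classes form a free group of rank three (Lemma \ref{L:inv}), and the three line bundles of Theorem \ref{T:A} pull back to a basis of it (Lemma \ref{L:taut}). This gives Theorem \ref{T:A}(i). The same morphism shows that $\Jac$ has only constant invertible functions, which gives Theorem \ref{T:A}(ii). Theorem \ref{T:B} is then the computation of the kernel of a linear form.

Section \ref{S:prel} collects the results that we quote, and Section \ref{S:bound} deals with the boundary. Theorems \ref{T:A} and \ref{T:B} are proved in Sections \ref{S:Pic} and \ref{S:rig}. We do not revisit the separate comparison with the divisor class group of the moduli scheme made in \cite[Thm. C]{MV14}.

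\subsection{Relation to earlier work}

The proof in \cite{MV14} starts from $\J$. It restricts line bundles to the N\'eron--Severi group of a very general Jacobian, controls the kernel and image of this restriction by two theorems of Kouvidakis \cite{Kou91}, and computes the image of $\Xi$ in terms of the theta divisor. It passes to $\Jac$ by finding the order of $\nu_d$ in the Brauer group, using a result on Poincar\'e bundles from \cite{Kou93}. It passes to the compactification by constructing line bundles on several families of test curves.

Fringuelli--Viviani \cite[Thm. B]{FVa} gave another proof over smooth curves, valid for torus bundles on pointed curves. It uses the Picard groups of the fibers over $\Mgn$ computed by Biswas--Hoffmann \cite{BH10}, the dual of the universal Jacobian, and the weak Franchetta conjecture. Viviani \cite{Viv26} builds on it to treat the relative Picard groups of all compactified universal Jacobians. For $g\geq 6$, Ebert and Randal-Williams \cite{ERW12} obtained topological counterparts of Theorems \ref{T:A}(i) and \ref{T:B}(i) by homotopy theory.

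Our argument uses no N\'eron--Severi group, theta divisor, Brauer group, Poincar\'e bundle or test curve, and no earlier result on line bundles on Jacobians. Its one deep input is the theorem of Harer and Arbarello--Cornalba, which concerns curves alone. That theorem is also an input of \cite{MV14}, for $n=0$, and the weak Franchetta conjecture used in \cite{FVa} is a relative form of it.

The idea of studying the universal Jacobian through symmetric and Cartesian powers of the universal curve is due to Kouvidakis \cite{Kou91, Kou94}. The closest precedent for our proof is \cite[\S 7.2]{MV14}. There the Picard groups of $\Jac$ and of the universal symmetric product are identified for $d>2g-2$, and a referee's suggestion is recorded: the statements over smooth curves could be recovered from the computations of \cite{Kou94}. That paper, however, takes the results of \cite{Kou91, Kou93} as its starting point. The description of the symmetric product as an open substack of a vector bundle over $\Jac$ appears in Fringuelli--Pirisi \cite[\S 3.2]{FP}, who use it, followed by a pull-back to pointed curves, to bound Brauer groups. What we add is that the corresponding bound for Picard groups is visibly attained by the tautological line bundles, and that invertible functions can replace the test curves.

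\subsection*{Notations}
The ground field $k$ is algebraically closed of characteristic zero, and $g\geq 3$ (but see Remark \ref{R:other}). In computations, Picard groups are written additively. We set $k_{d,g}:=(2g-2)/e$, and note that $e=\gcd(2g-2,d+g-1)$.

\section{Preliminaries}\label{S:prel}

\subsection{The stacks $\Jacb$ and $\Jb$}
A semistable curve $C$ of genus $g$ is \emph{quasistable} if its exceptional components, that is, the smooth rational components meeting the rest of $C$ in exactly two points, are pairwise disjoint. A line bundle $L$ of degree $d$ on $C$ is \emph{properly balanced} if it has degree $1$ on each exceptional component and
\begin{equation}\label{E:basic}
\left|\deg_ZL-\frac{d\,\deg_Z\omega_C}{2g-2}\right|\leq\frac{\#(Z\cap\overline{C\setminus Z})}{2}
\qquad\text{for every subcurve } Z\subset C.
\end{equation}

\begin{fact}[Caporaso \cite{Cap94, Cap08}, Melo \cite{Mel09}]\label{F:stack}
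These conditions define an open substack $\Jacb$ of the stack of connected nodal curves with a line bundle. It is a smooth irreducible algebraic stack of finite type over $k$, and $\Jac$ is a dense open substack of it.
\end{fact}

The rigidification \cite[\S 5]{ACV03} along the scalars is a $\Gm$-gerbe $\nu_d:\Jacb\to\Jb$, which restricts to a $\Gm$-gerbe $\Jac\to\J$.

\subsection{Line bundles on a stack}
We need three standard tools. The first is the excision sequence.

\begin{fact}\label{F:exc}
Let $\cX$ be a smooth irreducible algebraic stack of finite type over $k$, and let $\cU\subset\cX$ be a dense open substack. If $D_1,\dots,D_l$ are the irreducible components of $\cX\setminus\cU$ of codimension one, then the sequence
\[
1\to\cO(\cX)^*\to\cO(\cU)^*\xrightarrow{\ \operatorname{div}\ }\bigoplus_{i=1}^l\Z D_i\to\Pic(\cX)\to\Pic(\cU)\to0
\]
is exact. In particular:
\begin{enumerate}[(i)]
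\item if $\cX\setminus\cU$ has codimension at least two, then $\Pic(\cX)=\Pic(\cU)$;
\item if $\cO(\cU)^*=k^*$, then the $\cO(D_i)$ are linearly independent, and any lift of a basis of $\Pic(\cU)$ completes them to a basis of $\Pic(\cX)$.
\end{enumerate}
\end{fact}

\begin{proof}
A line bundle on $\cU$ extends to a coherent sheaf on $\cX$, whose double dual is invertible because $\cX$ is smooth. If $M\in\Pic(\cX)$ has a trivialization on $\cU$, this is a rational section of $M$ with divisor of the form $\sum a_iD_i$, and it identifies $M$ with $\cO(\sum a_iD_i)$. Finally, $\cO(\sum a_iD_i)$ is trivial exactly when $\sum a_iD_i$ is the divisor of a rational function. Such a function is invertible on $\cU$, and it is invertible on $\cX$ exactly when all the $a_i$ vanish.
\end{proof}

The second tool is descent along a gerbe (see \cite[\S 3.1.1]{Lie08}).

\begin{fact}\label{F:gerbe}
Let $\nu:\cX\to\mathcal Y$ be a $\Gm$-gerbe with $\cX$ connected. The group $\Gm$ acts on all the fibers of a line bundle $M$ on $\cX$ by one and the same character $t\mapsto t^{\wt(M)}$, and the sequence
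\[
0\to\Pic(\mathcal Y)\xrightarrow{\ \nu^*\ }\Pic(\cX)\xrightarrow{\ \wt\ }\Z
\]
is exact.
\end{fact}

The third is the determinant of cohomology $d_\pi(\mathcal F)=\det R\pi_*\mathcal F$, for a family of nodal curves $\pi$ and a coherent sheaf $\mathcal F$ flat over the base \cite[Chap. 13, \S 4]{ACG11}. It commutes with base change and is additive in short exact sequences. Hence, if $\pi$ is smooth, $\sigma$ is a section and $N$ is a line bundle, the sequence $0\to N\to N(\sigma)\to N(\sigma)|_\sigma\to0$ and the adjunction formula $\sigma^*\cO(\sigma)=\sigma^*\omega_\pi^{-1}$ give
\begin{equation}\label{E:addpoint}
d_\pi(N(\sigma))=d_\pi(N)+\sigma^*N-\sigma^*\omega_\pi.
\end{equation}

\subsection{The Picard group of $\Mgnb$}
Write $\sigma_1,\dots,\sigma_n$ for the universal sections, $\lambda:=d_\pi(\omega_\pi)$ for the Hodge class, and $\psi_i:=\sigma_i^*\omega_\pi$.

\begin{fact}[Harer, Arbarello--Cornalba]\label{F:AC}
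For $g\geq3$ and $n\geq0$, the classes $\lambda,\psi_1,\dots,\psi_n$ and the classes of the irreducible boundary divisors form a basis of $\Pic(\Mgnb)$.
\end{fact}

This is proved over $\mathbb C$ in \cite[Thms. 1 and 2]{AC87} and carries over to $k$ by the Lefschetz principle. See \cite[Thm. B]{FVb} for more general fields.

\begin{cor}\label{C:Mgn}
The classes $\lambda,\psi_1,\dots,\psi_n$ form a basis of $\Pic(\Mgn)$, and $\cO(\Mgn)^*=k^*$.
\end{cor}

\begin{proof}
Apply Fact \ref{F:exc} to $\Mgn\subset\Mgnb$. The first claim is immediate. Since the boundary classes are independent, the map $\operatorname{div}$ is zero, so $\cO(\Mgn)^*=\cO(\Mgnb)^*$. This group is $k^*$, because $\Mgnb$ is proper, reduced and connected.
\end{proof}

\subsection{The Abel--Jacobi morphism}
From now on, fix an integer $m$ such that
\[
n:=d+m(2g-2)>2g-2.
\]
The stack $\Cn$ parametrizes smooth curves with $n$ ordered points, which are allowed to coincide. It is smooth and irreducible, and it contains $\Mgn$ as a dense open substack. The symmetric group $\Sn$ acts on it by permuting the points. We keep the symbols $\pi$, $\sigma_i$, $\lambda$, $\psi_i$ on $\Cn$. The line bundle $\omega_\pi^{-m}(\sigma_1+\dots+\sigma_n)$ has relative degree $d$, so it defines an $\Sn$-invariant morphism
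\[
A:\Cn\longrightarrow\Jac.
\]
This morphism is surjective, because every line bundle of degree $n$ on a smooth curve of genus $g$ has a nonzero section.

\section{Boundary divisors and their independence}\label{S:bound}

In this section we show that the boundary line bundles satisfy no relation, and then we list them.

\begin{thm}\label{T:units}
We have $\cO(\Cn)^*=\cO(\Jac)^*=k^*$. Consequently, the boundary line bundles are linearly independent in $\Pic(\Jacb)$.
\end{thm}

\begin{proof}
An invertible function on $\Cn$ is constant on the dense open substack $\Mgn$ by Corollary \ref{C:Mgn}, so it is constant. Since $A$ is surjective and $\Jac$ is reduced, $A^*$ is injective on functions, and so $\cO(\Jac)^*=k^*$. The last assertion is Fact \ref{F:exc}(ii).
\end{proof}

The following list, found in \cite[\S 3]{MV14}, serves only to make the statements of Theorems \ref{T:A} and \ref{T:B} explicit. Say that a curve with exactly one node has \emph{type $0$} if it is irreducible, and \emph{type $i$}, with $1\leq i\leq g/2$, if it has two components $C_1$, $C_2$ of genera $i$, $g-i$.

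\begin{prop}\label{P:boundary}
The boundary $\Jacb\setminus\Jac$ is a divisor, and the general curve in each of its components has exactly one node. If $1\leq i<g/2$ and $k_{d,g}\mid 2i-1$, there are two components $\widetilde\delta_i^1$, $\widetilde\delta_i^2$ of type $i$, on which
\[
\deg_{C_1}L=\frac{d(2i-1)}{2g-2}-\frac12\qquad\text{and}\qquad\deg_{C_1}L=\frac{d(2i-1)}{2g-2}+\frac12
\]
respectively. For every other $i$ with $0\leq i\leq g/2$, there is exactly one component $\widetilde\delta_i$ of type $i$.
\end{prop}

\begin{proof}
Line bundles on curves are unobstructed, so by Fact \ref{F:stack} the forgetful morphism from $\Jacb$ to the stack of nodal curves is smooth. Hence the boundary is a normal crossings divisor, and its irreducible components are the closures of the connected components of the locus of curves with exactly one node. Such curves have no exceptional component.

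The curves of a given type, with labelled components, form a connected family, and so do the line bundles of a given multidegree on a fixed curve. It therefore suffices to count the multidegrees allowed by \eqref{E:basic}, up to exchanging $C_1$ and $C_2$ when $i=g/2$.

In type $0$ there is one multidegree. In type $i\geq1$, the condition is
\[
\left|\deg_{C_1}L-\frac{d(2i-1)}{2g-2}\right|\leq\frac12.
\]
It has two integer solutions if $2g-2$ divides $d(2i-1)+g-1$, and one otherwise. As $2i-1$ is odd, this divisibility is equivalent to $2g-2\mid(d+g-1)(2i-1)$, that is, to $k_{d,g}\mid2i-1$. When $i=g/2$ and there are two solutions, they are $(d\pm1)/2$, and exchanging $C_1$ and $C_2$ interchanges them.
\end{proof}

\section{The Picard groups of $\Jac$ and $\Jacb$}\label{S:Pic}

In this section we prove that $A^*$ is an isomorphism from $\Pic(\Jac)$ onto $\Pic(\Cn)^{\Sn}$, and we deduce Theorem \ref{T:A}. For $i<j$, let $\Delta_{ij}=\sigma_j^*\cO(\sigma_i)$ be the class of the diagonal $\{p_i=p_j\}\subset\Cn$. Put
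\[
\psi:=\sum_i\psi_i,\qquad\Delta:=\sum_{i<j}\Delta_{ij}.
\]

\begin{lemma}\label{L:inv}
The classes $\lambda$, $\psi$, $\Delta$ form a basis of $\Pic(\Cn)^{\Sn}$.
\end{lemma}

\begin{proof}
The irreducible components of $\Cn\setminus\Mgn$ are the diagonals. By Corollary \ref{C:Mgn} and Fact \ref{F:exc}(ii), the classes $\lambda$, $\psi_i$, $\Delta_{ij}$ form a basis of $\Pic(\Cn)$. The group $\Sn$ permutes this basis, with three orbits whose sums are $\lambda$, $\psi$ and $\Delta$.
\end{proof}

\begin{prop}\label{P:inj}
The homomorphism $A^*:\Pic(\Jac)\to\Pic(\Cn)^{\Sn}$ is injective.
\end{prop}

\begin{proof}
Since $n>2g-2$, the sheaf $\pi_*(\cL_d\otimes\omega_\pi^m)$ on $\Jac$ is locally free of rank $n-g+1\geq2$, and its formation commutes with base change. Its total space $p:\cV\to\Jac$ parametrizes triples $(C,L,f)$ with $f\in H^0(C,L\otimes\omega_C^m)$.

Let $\cS$ be the stack of smooth curves $C$ with an effective divisor $D$ of degree $n$, that is, the relative Hilbert scheme of $n$ points of the universal curve. On a family of smooth curves, a line bundle with a section that is nonzero on every fiber is uniquely isomorphic to $(\cO(D),1)$, where $D$ is the divisor of the section. So $(C,D)\mapsto(C,\omega_C^{-m}(D),1)$ identifies $\cS$ with the complement of the zero section in $\cV$. In particular, $\cS$ is smooth and irreducible. The morphism $A$ factors as
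\[
\Cn\xrightarrow{\ q\ }\cS\xrightarrow{\ \iota\ }\cV\xrightarrow{\ p\ }\Jac,\qquad q(C,p_1,\dots,p_n)=(C,p_1+\dots+p_n).
\]
The map $p^*$ is injective because $p$ has a section. The map $\iota^*$ is injective by Fact \ref{F:exc}(i), because the zero section has codimension $n-g+1\geq2$.

It remains to treat $q^*$. The morphism $q$ is proper with finite nonempty fibers, hence finite and surjective, and it is an $\Sn$-torsor over the dense open substack of reduced divisors. An invariant local section of $q_*\cO_{\Cn}$ is thus a rational function on $\cS$ which is integral over $\cO_{\cS}$. Since $\cS$ is normal, we get
\begin{equation}\label{E:quot}
(q_*\cO_{\Cn})^{\Sn}=\cO_{\cS}.
\end{equation}

Let $N$ be a line bundle on $\cS$ such that $q^*N$ has a nowhere vanishing section $t$. The group $\Sn$ acts on the sections of $q^*N$, because $q\circ\tau=q$ for all $\tau\in\Sn$. The ratio $\tau^*t/t$ is an invertible function on $\Cn$, so it is constant by Theorem \ref{T:units}. At a point $x$ with $p_1=\dots=p_n$ we have $\tau(x)=x$, and hence
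\[
(\tau^*t)(x)=t(\tau(x))=t(x)\quad\text{in the fiber } N_{q(x)}.
\]
So the constant is $1$, and $t$ is invariant. By \eqref{E:quot} and the projection formula, $t$ is the pull-back of a section of $N$. This section vanishes nowhere because $q$ is surjective. Thus $N$ is trivial.
\end{proof}

\begin{lemma}\label{L:taut}
There are integers $a$ and $b$ such that
\[
\begin{aligned}
A^*\Lambda(1,0)&=\lambda,\\
A^*\Lambda(0,1)&=a\lambda-(m+1)\psi+\Delta,\\
A^*\Lambda(1,1)&=b\lambda-m\psi+\Delta.
\end{aligned}
\]
\end{lemma}

\begin{proof}
The first equality holds by base change. For $r\in\Z$, formula \eqref{E:addpoint} with $\sigma=\sigma_j$ gives
\[
d_\pi\big(\omega_\pi^r(\sigma_1+\dots+\sigma_j)\big)-d_\pi\big(\omega_\pi^r(\sigma_1+\dots+\sigma_{j-1})\big)=(r-1)\psi_j+\sum_{i<j}\Delta_{ij}.
\]
Summing over $j=1,\dots,n$, we obtain
\[
d_\pi\big(\omega_\pi^r(\sigma_1+\dots+\sigma_n)\big)=d_\pi(\omega_\pi^r)+(r-1)\psi+\Delta.
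\]
The class $d_\pi(\omega_\pi^r)$ is pulled back from $\Pic(\Mg)=\Z\lambda$. The left-hand side is $A^*\Lambda(0,1)$ for $r=-m$, and it is $A^*\Lambda(1,1)$ for $r=1-m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
In the basis $\lambda,\psi,\Delta$ of Lemma \ref{L:inv}, the three classes of Lemma \ref{L:taut} have determinant
\[
\det\begin{pmatrix}1&0&0\\ a&-m-1&1\\ b&-m&1\end{pmatrix}=-1.
\]
So they form a basis of $\Pic(\Cn)^{\Sn}$. The map $A^*$, which is injective by Proposition \ref{P:inj}, is therefore an isomorphism onto this group, and $\Lambda(1,0)$, $\Lambda(0,1)$, $\Lambda(1,1)$ form a basis of $\Pic(\Jac)$. This proves (i).

These three line bundles are restrictions of the line bundles of the same name on $\Jacb$, and $\cO(\Jac)^*=k^*$ by Theorem \ref{T:units}. Part (ii) follows from Fact \ref{F:exc}(ii).
\end{proof}

\section{The Picard groups of $\J$ and $\Jb$}\label{S:rig}

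In view of Fact \ref{F:gerbe}, it remains to find the line bundles of weight zero.

\begin{proof}[Proof of Theorem \ref{T:B}]
The morphism $\nu_d$ is smooth and induces a homeomorphism of the underlying topological spaces. Hence $\nu_d^*$ carries the boundary line bundles of $\Jb$ bijectively onto those of $\Jacb$. In particular, the latter have weight zero.

The fiber of $\Lambda(r,s)$ at a point $(C,L)$ of $\Jac$ is
\[
\det H^0(C,\omega_C^r\otimes L^s)\otimes\det H^1(C,\omega_C^r\otimes L^s)^{-1}.
\]
The scalars act on both cohomology groups with weight $s$, so $\wt\Lambda(r,s)=s\,\chi(\omega_C^r\otimes L^s)$. By Riemann--Roch,
\[
\wt\Lambda(1,0)=0,\qquad\wt\Lambda(0,1)=d-g+1,\qquad\wt\Lambda(1,1)=d+g-1.
\]
The kernel of the nonzero linear form $(x,y)\mapsto(d-g+1)x+(d+g-1)y$ on $\Z^2$ is generated by $\big(\frac{d+g-1}{e},-\frac{d-g+1}{e}\big)$, and this vector corresponds to $\Xi$. By Theorem \ref{T:A}, the kernel of $\wt$ thus has basis $\Lambda(1,0)$, $\Xi$ in the case of $\Jac$, and these together with the boundary line bundles in the case of $\Jacb$. We conclude by Fact \ref{F:gerbe}.
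\end{proof}

\begin{remark}
The proof shows that the weights of line bundles on $\Jac$ are exactly the multiples of $e$. A line bundle of weight $w$ exists if and only if $w[\nu_d]=0$ in $H^2(\J,\Gm)$, so the class of the gerbe has order $e$. This is a step of the proof in \cite[\S 6]{MV14}, and here it is a consequence.
\end{remark}

\begin{remark}\label{R:other}
The characteristic of $k$ entered only through Fact \ref{F:AC}. By \cite[Thm. B]{FVb}, that statement also holds when $\operatorname{char}k\neq2$ or $g\leq5$, and therefore so do Theorems \ref{T:A} and \ref{T:B}.

For $g=2$, the same reference shows that the boundary classes of $\overline{\mathcal M}_{2,n}$ are still independent, and that Corollary \ref{C:Mgn} holds with $\Z\lambda$ replaced by $(\Z/10\Z)\lambda$. The proofs above then give the same generators, subject to a single relation: the pull-back of the relation $10\lambda=\delta_0+2\delta_1$ on $\overline{\mathcal M}_2$.
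\end{remark}

\end{document}
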